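# The phase-odd part of $e^+e^-\to hA$ in the MSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rates for $e^+e^-\to H_1H_{2,3}$ in the complex MSSM are even functions of the phases, whatever corrections are included in the $ZH_iH_j$ vertex. The entire phase-odd part of the cross section is a forward–backward asymmetry of the lightest Higgs boson. It is computed here in closed form at the first order at which it exists, with full mass dependence and for arbitrary overlap of the two heavy resonances. Absorptive parts connected with the heavy Higgs decays cancel in the recoil-mass spectrum. The mean $\cos\theta$ is therefore fixed by $J=2$ rescattering through pairs of gauge bosons, charginos, neutralinos and sleptons. If these superpartners cannot be produced, two isolated resonances have opposite asymmetries, whose product does not depend on the mixing between them. If the superpartners are light, an asymmetry survives integration over the resonances and is linear in the CP-odd component of $H_1$. The coefficients are typically below one per cent.

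## I. Introduction

The $\mu$ parameter and the soft terms of the MSSM carry phases that field redefinitions cannot remove. Stop loops bring the combination $\gamma=\arg(\mu A_t)$ into the Higgs potential, and the neutral Higgs bosons $H_1,H_2,H_3$ become mixtures of $h$, $H$ and $A$ [1]. Since electric dipole moments restrict such phases, observables of first order in them are of particular interest.

An $e^+e^-$ collider can examine this mixing by producing $H_1$ with a heavy partner. For real parameters the reaction was computed at one loop in [2]. Demir [3,4] introduced the phases and evaluated the top and stop corrections to the $ZH_iH_j$ vertex. He found that $H_1$ stays almost CP-even, that $H_2$ and $H_3$ mix strongly, and that an absorptive stop loop gives a term odd in the phase. Later work refined the effective couplings and the vertex [5]. The most complete result known to us is the full one-loop calculation of Heinemeyer and Schappacher [6], which gives integrated cross sections and neglects finite widths.

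Such rates can reveal CP violation through the coexistence of different channels [7]. They cannot distinguish $\gamma$ from $-\gamma$, however, and we will see that the odd term reported in [3,4] is absent. Here we determine the odd term that does exist. We show (1) that it resides entirely in the angular distribution, (2) that for unstable, overlapping $H_2$ and $H_3$ it depends only on the unitarity cut in $s$, and (3) that this cut can be evaluated in elementary functions for all the MSSM diagrams.

Several ingredients are known. Forward–backward asymmetries were proposed as CP tests in $e^+e^-\to Zh$ [8]. The box diagrams needed below were computed for real parameters in [9] and are contained in the amplitude of [6]. The propagator treatment of resonant Higgs mixing is that of [10]. To our knowledge, the asymmetry in Higgs pair production has not been derived before.

As in [3], the loop-corrected Higgs mixing is used in the Born amplitude. We work at leading order in the remaining loop expansion, in the pole approximation for $H_{2,3}$, with $m_e=0$ and no slepton flavour mixing.

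## II. Supersymmetric Phases and the Angular Distribution in $e^+e^-\to hA$

We rotate the neutral Higgs fields so that only one has a vacuum value:

$$
H_u^0=s_\beta N_1+c_\beta N_2,\quad H_d^{0*}=c_\beta N_1-s_\beta N_2,\quad
N_1=\frac{v+\phi_1+iG^0}{\sqrt2},\quad N_2=\frac{\phi_2+i\phi_3}{\sqrt2}. \tag{1}
$$

Here $\phi_3=A$. The potential terms $\tfrac12Z_5(N_1^*N_2)^2+Z_6|N_1|^2N_1^*N_2+{\rm h.c.}$ give the mass-matrix elements

$$
\mathcal M^2_{12}+i\mathcal M^2_{13}=v^2Z_6^*,\qquad
\mathcal M^2_{22}-\mathcal M^2_{33}+2i\mathcal M^2_{23}=v^2Z_5^* . \tag{2}
$$

For heavy stops with a common soft mass $M_S$, the one-loop potential [1] gives at order $m_t^4$

$$
{\rm Im}Z_6=\kappa_t\Big(1-\frac{|X_t|^2}{6M_S^2}\Big){\rm Im}\,\zeta,\qquad
{\rm Im}Z_5=2\kappa_t\Big(\cot\beta-\frac{{\rm Re}\,\zeta}{6}\Big){\rm Im}\,\zeta, \tag{3}
$$

where $\kappa_t=3m_t^4/(4\pi^2v^4)$, $X_t=A_t-\mu^*\cot\beta$ and $\zeta=X_t^*(A_t\cot\beta+\mu^*)/M_S^2$. Thus ${\rm Im}\,\zeta=-|\mu A_t|\sin\gamma/(s_\beta^2M_S^2)$. The derivation below holds for any $Z_5$ and $Z_6$.

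The mass eigenstates are $H_i=\sum_nO_{in}\phi_n$, with masses $M_i$ and $\det O=1$. The $H_iVV$ couplings are proportional to $a_i=O_{i1}$, and the $ZH_1H_j$ couplings to $c_j=O_{12}O_{j3}-O_{13}O_{j2}$. In the heavy plane $j=2,3$ these form orthogonal vectors of equal length,

$$
a=(a_2,a_3),\qquad c=(a_3,-a_2),\qquad |a|^2=|c|^2=1-a_1^2 .
$$

Let $e$ be the unit vector along $\phi_1$. Evaluating $\det(e,\mathcal M^2e,\mathcal M^4e)$ in both bases gives the known CP-odd invariant [11]

$$
a_1a_2a_3\,(M_2^2-M_1^2)(M_3^2-M_1^2)(M_3^2-M_2^2)=\tfrac12v^6\,{\rm Im}(Z_5^*Z_6^2). \tag{4}
$$

Consider now $e^-(p_1)e^+(p_2)\to H_1(k_1)H_j(k_2)$. Let $m^2=k_2^2$ be the squared recoil mass, and let $z=\cos\theta$, where $\theta$ is the angle between the electron and $H_1$. Each electron chirality $\lambda=L,R$ has one form factor:

$$
\mathcal A_j=F_j(z)\,\bar v\!\not{k}_1P_\lambda u,\qquad
F_j^{\rm Born}=-iT_\lambda c_j,\qquad T_\lambda=\frac{g_Z^2g_\lambda}{s-M_Z^2}. \tag{5}
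$$

Here $g_Z=g/c_W$, $g_L=s_W^2-\frac12$ and $g_R=s_W^2$. The spinor factor has squared modulus $s|\mathbf k_1|^2(1-z^2)$.

CP maps each of the states $e^-_Le^+_R$ and $e^-_Re^+_L$ into itself, reverses $\mathbf k_1$, and conjugates all couplings. Hence, to all orders, the distribution of $H_1$ summed over the recoiling system satisfies

$$
d\sigma(z,m^2;\gamma)=d\sigma(-z,m^2;-\gamma), \tag{6}
$$

where $\gamma$ now stands for all phases. The part odd in the phases is exactly the part odd in $z$. CP-conserving backgrounds do not contribute to it.

An $s$-channel vertex, however it is corrected, gives an $F_j$ independent of $z$. By (6) its modulus is even in the phases, which excludes the asymmetry about $\arg A_t=\pi$ found in [3,4]. That asymmetry was attributed to a triangle of three light stops, but this triangle vanishes. Hermiticity makes each $H_i\tilde t_1^*\tilde t_1$ coupling real, whichever component of $H_i$ it comes from. The two orientations of the loop then cancel, as in Furry's theorem.

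We therefore need $F^-_j$, the part of $F_j$ odd in $z$, which first arises from boxes. Below all thresholds the amplitude can be expanded in Hermitian local operators. A term $(t-u)^n$ in $F_j$ comes from $n$ derivatives $i\overleftrightarrow\partial$ in the electron bilinear and $n+1$ derivatives $\overleftrightarrow\partial$ between the two real Higgs fields. Its coefficient is $i^{n+1}$ times a real function. Thus $F_j^-$ is a combination of loop integrals with real coefficients, whereas the Born term is imaginary.

We assume that $H_1$ cannot decay into two particles of the loop, and that no particle on the cut in $s$ can decay into $H_1$ and another particle of the loop. For gauge and Higgs loops this follows from $M_1<2M_W$. Since $t,u<0$, only two cuts can be open, and both are real:

$$
{\rm Im}\,F_j^-=S_j+C_j . \tag{7}
$$

Here $S_j$ is the cut in $s$, and $C_j$ is the cut in $m^2$, which is present because $H_j$ is unstable.

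The cut $C_j$ does not contribute to the recoil spectrum. To see this, let $\Delta=(K-m^2)^{-1}$ be the $2\times2$ heavy propagator, where $K=\mathcal M^2-\Sigma$ is complex symmetric. Omitting the spinor factor, the amplitude for $H_1+X$ is

$$
F\cdot\Delta\cdot D_X+N_X ,
$$

where $D_{jX}$ are the decay amplitudes and $N_X$ is the non-resonant tree amplitude. Unitarity gives

$$
{\rm Im}\,\Sigma_{jk}=\tfrac12\sum_X\int D_{jX}D^*_{kX},\qquad
\hat C_j=\tfrac12\sum_X\int N_XD^*_{jX},
$$

where $\hat C_j$ is the full cut of $F_j$ in $m^2$, whose odd part is $C_j$. Using ${\rm Im}\,\Delta=\Delta\,({\rm Im}\,\Sigma)\,\Delta^*$, the resonant part of the squared amplitude, summed over $X$, is

$$
2\,F^*\cdot{\rm Im}\Delta\cdot F+4\,{\rm Re}\,(F^*\cdot\Delta^*\cdot\hat C). \tag{8}
$$

The matrix ${\rm Im}\,\Delta$ is real and symmetric, so ${\rm Re}\,F^-$ does not interfere with the Born term. The leading terms of (8) that are odd in $z$ are

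$$
-4T_\lambda\,c\cdot{\rm Im}\Delta\cdot(S+C)+4T_\lambda\,c\cdot{\rm Im}\Delta\cdot C=-4T_\lambda\,c\cdot{\rm Im}\Delta\cdot S . \tag{9}
$$

This is an instance of the familiar cancellation of rescattering phases in inclusive sums [12].

No other correction of this order is odd in $z$. Corrections to $\Delta$ and $D_X$ leave the Born angular distribution unchanged, and radiation from the beams conserves CP. Soft photons exchanged between the beams and $X$ drop out, because $X$ is neutral and isotropic in its rest frame. With $\rho={\rm Im}\,\Delta/\pi$, the leading even and odd terms are

$$
\frac{d\sigma_\lambda}{dm^2dz}=\frac{|\mathbf k_1|^3(1-z^2)}{16\pi\sqrt s}
\Big(T_\lambda^2\;c\cdot\rho\cdot c-2T_\lambda\;c\cdot\rho\cdot S(z)\Big). \tag{10}
$$

No relation between the widths and $M_3-M_2$ has been assumed.

It remains to compute $S_j$. A box with a cut in $s$ has the denominators

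$$
D_0=l^2-m_0^2,\quad D_1=q_1^2-m_1^2,\quad D_2=q_2^2-m_2^2,\quad D_3=r^2-m_3^2,
$$

where $q_1=p_1-l$, $q_2=p_2+l$, $r=w-l$ and $w=p_1-k_1$. Define $d_0(t)$ and $d_3(t)$ by

$$
\int\frac{d^4l}{i\pi^2}\frac{\{1,\;l^\mu\}}{D_0D_1D_2D_3}=\{d_0,\;d_3w^\mu+\dots\}. \tag{11}
$$

The omitted terms lie along $p_1$ and $p_2$ and vanish between the spinors. A term in which $D_0$ or $D_3$ cancels is a triangle independent of $z$, and can be dropped.

Each box has a partner with $H_1$ and $H_j$ interchanged. The partner has conjugate couplings, $u$ in place of $t$, and $\not{k}_2$ in place of $\not{k}_1$. Between the spinors $\not{k}_2=\not{w}=-\!\not{k}_1$. Therefore

$$
F_j^-=\frac1{16\pi^2}\sum_{\rm boxes}\big(f_j(t)-f_j(u)\big), \tag{12}
$$

where $f_j$ contains only the real parts of the coupling products. There are three types of such boxes. Those with one Higgs boson on a slepton line and one on a gaugino line have no cut in $s$, and stops appear in none.

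In the gauge boxes $m_0=0$ and $m_1=m_2=M_V$, with $V=W,Z$. In Feynman gauge the subamplitude $VV\to H_1H_j$ is $g^2$ or $g_Z^2$ times

$$
\frac{a_1a_jM_V^2\,g_{\mu\nu}}{r^2-M_V^2}+\sum_S\frac{\gamma_S}{4}\,\frac{(2k_1-q_1)_\mu(2k_2-q_2)_\nu}{r^2-m_S^2}. \tag{13}
$$

The Goldstone boson has $\gamma_S=a_1a_j$. The other scalar is $H^\pm$ for $V=W$, and the third neutral boson $H_k$, $k\ne1,j$, for $V=Z$. By orthogonality of $O$ it has ${\rm Re}\,\gamma_S=-a_1a_j$.

On the electron line, the first term of (13) gives $\gamma^\mu\!\not{l}\gamma_\mu=-2\!\not{l}$. In the second, $\not{q}_1$ and $\not{q}_2$ cancel $D_0$, as do the gauge-dependent parts of propagators 1 and 2. What is left is

$$
\bar v\!\not{k}_2\!\not{l}\!\not{k}_1u=\bar v\,(t\!\not{l}-2\,l\!\cdot\!w\!\not{w})\,u,\qquad 2\,l\!\cdot\!w=t-m_3^2+D_0-D_3 .
$$

Writing $G(m_3)=t\,d_3-(t-m_3^2)\,d_0$, we obtain

$$
f_j^V=\kappa_V^\lambda\,a_1a_j\Big(G(M_V)-G(m_S)-2M_V^2\,d_3\big|_{m_3=M_V}\Big). \tag{14}
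$$

Here $m_S$ is the mass of $H^\pm$ or $H_k$, and $\kappa_W^L=g^4/2$, $\kappa_W^R=0$, $\kappa_Z^\lambda=g_Z^4g_\lambda^2$.

In the second type, line 0 is a slepton $\tilde\ell$ and lines 1, 2, 3 are charginos or neutralinos $\chi$. Let the electron coupling be $-y_n\tilde\ell^*\bar\chi_nP_\lambda e+{\rm h.c.}$ Let the $\chi$ vertex of $H_1$ be $-i(YP_\lambda+Y^\dagger P_{-\lambda})$, with $Y'$ in place of $Y$ for $H_j$. Chirality leaves four terms in the numerator:

$$
-\!\not{q}_2\!\not{r}\!\not{q}_1,\qquad m_1m_2\!\not{r},\qquad m_2m_3\!\not{q}_1,\qquad -m_1m_3\!\not{q}_2 .
$$

The real parts of their couplings are, respectively,

$$
\alpha_{1,2,3,4}={\rm Re}\Big(y_2^*y_1\,\big\{Y'_{23}Y^\dagger_{31},\;Y'^\dagger_{23}Y_{31},\;Y'^\dagger_{23}Y^\dagger_{31},\;Y'_{23}Y_{31}\big\}\Big),
$$

where the subscripts on $y$ and $Y$ label the states on the three lines. Between the spinors, the first term equals $(t-m_3^2-D_3)\!\not{l}-(D_0+m_0^2)\!\not{w}$. Hence

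$$
f_j^\chi=-\alpha_1\big((t-m_3^2)d_3-m_0^2d_0\big)-\alpha_2m_1m_2(d_0-d_3)+m_3(\alpha_3m_2+\alpha_4m_1)\,d_3 . \tag{15}
$$

In the third type, line 0 is a $\chi$ and lines 1, 2, 3 are sleptons, with couplings $-\tilde g_iH_i|\tilde\ell|^2$. The numerator is $\not{l}$, so

$$
f_j^{\tilde\ell}=-|y|^2\,\tilde g_1\tilde g_j\,d_3 . \tag{16}
$$

To evaluate the cut, let $\mathbf n$ be the direction of $\mathbf q_1$ in the centre-of-mass frame, and put $x=\mathbf n\cdot\hat{\mathbf p}_1$ and $x'=\mathbf n\cdot\hat{\mathbf k}_1$. With $\Lambda$ the Källén function, define

$$
\omega=\frac{\Lambda^{1/2}(s,M_1^2,m^2)}{s},\qquad \omega'=\frac{\Lambda^{1/2}(s,m_1^2,m_2^2)}{s},\qquad \tau=\frac{s-M_1^2-m^2}{s\omega}.
$$

Then $t=-\frac12s\omega(\tau-z)$. On the cut, $D_0=-\frac12s\omega'(\xi-x)$ and $D_3=-\frac12s\omega\omega'(\eta-x')$, where

$$
\xi=\frac{s-m_1^2-m_2^2+2m_0^2}{s\omega'},\qquad
\eta=\frac{s\omega\tau-m_1^2-m_2^2+2m_3^2+(m_1^2-m_2^2)(M_1^2-m^2)/s}{s\omega\omega'} . \tag{17}
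$$

Both exceed 1, because $l^2<0$ and, by our assumption, $r^2\le(m_1-M_1)^2<m_3^2$.

The cut replaces $\int d^4l/(i\pi^2D_1D_2)$ by $\pi\omega'$ times the average over $\mathbf n$. The electron current is a spatial vector $\boldsymbol\epsilon$ transverse to the beam. Thus

$$
{\rm Cut}\,d_0=\frac{4\pi K_0(z)}{s^2\omega\omega'},\qquad {\rm Cut}\,d_3=\frac{4\pi K_1(z)}{s^2\omega^2},\qquad
\{K_0,\;\boldsymbol\epsilon\!\cdot\!\hat{\mathbf k}_1K_1\}=\Big\langle\frac{\{1,\;\boldsymbol\epsilon\cdot\mathbf n\}}{(\xi-x)(\eta-x')}\Big\rangle . \tag{18}
$$

Write $Q_n=Q_n(\xi)$ and $\tilde Q_n=Q_n(\eta)$ for the Legendre functions of the second kind. One Feynman parameter gives $K_0$, and projecting the vector average on $\hat{\mathbf p}_1$ and $\hat{\mathbf k}_1$ gives $K_1$:

$$
K_0=\frac1{2R}\ln\frac{\xi\eta-z+R}{\xi\eta-z-R},\qquad
K_1=\frac{(\eta-z\xi)K_0-Q_0+z\tilde Q_0}{1-z^2}, \tag{19}
$$

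with $R^2=(\xi\eta-z)^2-(\xi^2-1)(\eta^2-1)$. Equations (10) and (12)–(19) determine the full phase-odd angular distribution.

The mean of $z$ selects the $J=2$ wave. Define

$$
[f]=\frac54\int_{-1}^1z(1-z^2)f\,dz ,
$$

which is the coefficient of $P_2'$ when $f$ is expanded in the $P_J'(z)$. We insert $1/(\xi-x)=\sum_n(2n+1)Q_nP_n(x)$ into (18), and use $(2n+1)P_n=P'_{n+1}-P'_{n-1}$. Since $(\boldsymbol\epsilon\cdot\mathbf n)P_J'(x)$ is a spherical harmonic of degree $J$, we find

$$
K_0=\sum_{J\ge1}(Q_{J-1}\tilde Q_{J-1}-Q_{J+1}\tilde Q_{J+1})P_J',\qquad
K_1=\sum_{J\ge1}(Q_{J-1}-Q_{J+1})\tilde Q_JP_J' .
$$

The recurrence $(2J+1)zP_J'=(J+1)P'_{J-1}+JP'_{J+1}$ then gives

$$
\begin{aligned}
[K_0]&=Q_1\tilde Q_1-Q_3\tilde Q_3,&
[zK_0]&=\tfrac13Q_0\tilde Q_0+\tfrac5{21}Q_2\tilde Q_2-\tfrac47Q_4\tilde Q_4,\\
[K_1]&=(Q_1-Q_3)\tilde Q_2,&
[zK_1]&=\tfrac13(Q_0-Q_2)\tilde Q_1+\tfrac47(Q_2-Q_4)\tilde Q_3 .
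\end{aligned} \tag{20}
$$

Every $f_j$ is $d_0$ and $d_3$ multiplied by coefficients linear in $z$, so these four quantities suffice. Taking the first moment of (10) gives our main result:

$$
\boxed{\;\langle\cos\theta\rangle_\lambda(m^2)=-\frac{3}{20\pi^2T_\lambda}\,\frac{c\cdot\rho(m^2)\cdot b}{c\cdot\rho(m^2)\cdot c},\qquad
b_j=\sum_{\sqrt s>m_1+m_2}[{\rm Cut}\,f_j].\;} \tag{21}
$$

For unpolarized beams the two chiralities are averaged with weights $g_\lambda^2$.

We examine two regimes, taking $M_3-M_2\ll m$ in both. Suppose first that charginos, neutralinos and first-generation sleptons cannot be pair produced. Only (14) contributes, and $b$ is parallel to $a$. With matrix elements taken between the unit vectors along $c$ and $a$,

$$
\langle\cos\theta\rangle_\lambda=a_1\mathcal K_\lambda\frac{\rho_{ca}}{\rho_{cc}},\qquad
\mathcal K_\lambda=\frac3{10\pi}\Big(1-\frac{M_Z^2}s\Big)\sum_V\frac{\kappa_V^\lambda\mathcal B_V}{g_Z^2g_\lambda}, \tag{22}
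$$

where

$$
\begin{aligned}
\mathcal B_V&=E(M_V)-E(m_S)+\frac{4M_V^2}{s\omega^2}[K_1]_{m_3=M_V},\\
E(m_3)&=\frac{[(\tau-z)K_1]}{\omega}-\frac{\big[\big(\tau+2m_3^2/(s\omega)-z\big)K_0\big]}{\omega'} .
\end{aligned} \tag{23}
$$

The small factor $1-a_1^2$, which suppresses the rate, has cancelled. The phases enter through $\Delta_{ca}=-K_{ca}/\det(K-m^2)$. By (4),

$$
K_{ca}=-\frac{v^6\,{\rm Im}(Z_5^*Z_6^2)}{2a_1(1-a_1^2)(M_2^2-M_1^2)(M_3^2-M_1^2)}-i\,{\rm Im}\,\Sigma_{ca}. \tag{24}
$$

By (3), the first term is linear in $\sin\gamma$ at small $\gamma$. The second describes CP violation in the width matrix. The invariant in the first term also controls the CP-odd $ZZZ$ vertex [13].

If each resonance stands well above the tail of the other, $\rho$ is proportional to the projector on $H_2$ or on $H_3$. Then

$$
\langle\cos\theta\rangle_{H_2}=a_1\mathcal K_\lambda\frac{a_2}{a_3},\qquad
\langle\cos\theta\rangle_{H_3}=-a_1\mathcal K_\lambda\frac{a_3}{a_2}. \tag{25}
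$$

The product is $-a_1^2\mathcal K_\lambda^2$, whatever the mixing of the heavy states. In particular, the weaker peak has an asymmetry of at least $|a_1\mathcal K_\lambda|$ in magnitude. For any overlap, $\Delta$ is analytic in the upper half-plane and tends to $-1/m^2$, so $\int\rho\,dm^2$ is the unit matrix. Since $c\cdot a=0$, the asymmetry (22) cancels when the two resonances are summed.

The coefficient simplifies for $M_V,M_1\ll m\simeq m_S$, where $\omega=1-m^2/s$ and $\xi,\tau,\omega'\to1$. Equation (19) becomes

$$
(\eta-z)K_0=Q_0+\tilde Q_0+L,\qquad (1-z)K_1=\tilde Q_0+\frac{L}{1+z},\qquad L=\ln\frac{\eta-z}{\eta+1}. \tag{26}
$$

Constants drop out of the bracket $[\,\cdot\,]$, and with them all large logarithms. We have $\eta\to1$ for $m_3=M_V$, and $\eta=2/\omega-1$ for $m_3=m_S$. With $p=(1+z)/2$, both $\mathcal B_W$ and $\mathcal B_Z$ tend to

$$
\begin{aligned}
\mathcal B&=\frac5\omega\int_0^1dp\,(2p-1)(1-p)(1-2\omega p)\ln\frac{1-p}{1-\omega p}\\
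&=\frac{5(1-\omega)}{6\omega^4}\Big(2\omega-\omega^3+(1-\omega)(2+\omega)\ln(1-\omega)\Big).
\end{aligned} \tag{27}
$$

This limit does not apply close to threshold. At $\sqrt s=2m$ it gives $\mathcal B=0.082$. With $s_W^2=0.23$ and $g_Z^2=0.55$, we get $\mathcal K_L=-0.59\%$ and $\mathcal K_R=+0.10\%$.

Suppose next that charginos, neutralinos and first-generation sleptons are also light compared with $m$, with $\sqrt s$ away from threshold. Terms with explicit masses, and the box (16), are power suppressed. This leaves $f_j^\chi=-\alpha_1t\,d_3$. Equation (26) with $\eta\to1$ gives $[(1-z)K_1]=-5/36$, which also follows from (20). Therefore

$$
[{\rm Cut}\;t\,d_3]=\frac{5\pi}{18s\omega}
$$

for every box. The sum of $\alpha_1$ over states can then be done in the gauge basis, where the electron couples to gauginos and line 3 is a higgsino.

Write $\partial_i=\partial/\partial H_i$. For neutralinos the sum is proportional to

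$$
{\rm Re}\,(\partial_jH_u^{0*}\partial_1H_u^0+\partial_jH_d^{0*}\partial_1H_d^0)=\tfrac12\delta_{1j}=0 .
$$

For charginos only $\lambda=L$ and the wino–$\tilde H_d$ coupling contribute:

$$
\sum\alpha_1=g^4\,{\rm Re}\,(\partial_jH_d^{0*}\partial_1H_d^0)
=\frac{g^4}{2}\Big((c_\beta O_{11}-s_\beta O_{12})(c_\beta O_{j1}-s_\beta O_{j2})+s_\beta^2O_{13}O_{j3}\Big).
$$

Since $\sum_jc_j(O_{j1},O_{j2},O_{j3})=(0,-O_{13},O_{12})$, contracting with $c$ gives $\frac14g^4\sin2\beta\;O_{11}O_{13}$. On integrating over both resonances, $\rho$ becomes the unit matrix and the gauge term drops out. Equation (21) then yields

$$
\langle\cos\theta\rangle_L^{\rm int}=\frac{g^2c_W^2\sin2\beta}{96\pi\,g_L\,\omega}\;\frac{O_{11}O_{13}}{1-O_{11}^2}, \tag{28}
$$

while the right-handed asymmetry vanishes in this limit. The element $O_{13}$ is the CP-odd component of the lightest Higgs boson, whose square was found in [3] to be below one per cent. It enters (28) linearly, is divided by the small quantity $1-O_{11}^2$, and can be seen without separating $H_2$ from $H_3$.

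## III. Discussion and Conclusion

We have determined the leading phase-odd part of Higgs pair production in the MSSM, which integrated cross sections do not contain at any order. The results are as follows.

**(i)** No correction to the $ZH_iH_j$ vertex can by itself produce a term odd in the phases. The light-stop triangle to which such a term was attributed vanishes.

**(ii)** The odd term is the forward–backward asymmetry (10), (21). It holds for any overlap of the heavy resonances. It differs from what a one-loop amplitude with a stable external $H_j$ would give, because the decay cut of that amplitude cancels against non-resonant production.

**(iii)** Below the superpartner thresholds, the asymmetry measures the $H_2$–$H_3$ mixing with its sign, and isolated peaks obey the product rule following (25). Well above those thresholds, its integral measures the CP-odd component of $H_1$ through (28).

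**(iv)** The effect is small. In the first regime, let $N$ signal events be binned in recoil mass. Using $\langle z^2\rangle=1/5$ and the positivity bound $\rho_{ca}^2\le\rho_{cc}\rho_{aa}$, the first moment has squared significance

$$
5Na_1^2\mathcal K_\lambda^2\int\frac{\rho_{ca}^2}{\rho_{cc}}\,dm^2\;\le\;5Na_1^2\mathcal K_\lambda^2 .
$$

For the value of $\mathcal K_L$ above, one standard deviation needs about $6\times10^3$ events. The cross section in the benchmark of [6] is about $0.02$ fb, so the asymmetry there would not be measurable with a few ab$^{-1}$.

The calculation has three limits. Treating the Higgs mixing as part of the Born amplitude is systematic for heavy stops, but light stops give further two-loop terms that we have not computed. The expansion requires the Born term to dominate the one-loop vertex, which fails for a sufficiently heavy second doublet. Finally, spectra in which a pair-produced superpartner decays into $H_1$ on shell need separate treatment.

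## References

1. A. Pilaftsis, Phys. Lett. B435 (1998) 88; A. Pilaftsis and C. E. M. Wagner, hep-ph/9902371; D. A. Demir, hep-ph/9901389.
2. P. H. Chankowski, S. Pokorski and J. Rosiek, Nucl. Phys. B423 (1994) 437, 497.
3. D. A. Demir, hep-ph/9809360.
4. D. A. Demir, hep-ph/9907279.
5. A. G. Akeroyd and A. Arhrib, Phys. Rev. D64 (2001) 095018; K. E. Williams, H. Rzehak and G. Weiglein, arXiv:1103.1335.
6. S. Heinemeyer and C. Schappacher, arXiv:1511.06002.
7. A. Méndez and A. Pomarol, Phys. Lett. B272 (1991) 313; H. E. Haber, V. Keus and R. Santos, arXiv:2206.09643.
8. D. Chang, W.-Y. Keung and I. Phillips, hep-ph/9303226; T. Han and J. Jiang, hep-ph/0011271; see also Y. Chen, A. Falkowski, I. Low and R. Vega-Morales, arXiv:1405.6723.
9. K. J. F. Gaemers and F. Hoogeveen, Z. Phys. C26 (1984) 249; A. Djouadi, V. Driesen and C. Jünger, hep-ph/9602341.
10. A. Pilaftsis, Nucl. Phys. B504 (1997) 61; S. Y. Choi, J. Kalinowski, Y. Liao and P. M. Zerwas, hep-ph/0407347; J. Ellis, J. S. Lee and A. Pilaftsis, hep-ph/0507046.
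11. L. Lavoura and J. P. Silva, Phys. Rev. D50 (1994) 4619.
12. L. Wolfenstein, Phys. Rev. D43 (1991) 151.
13. B. Grzadkowski, O. M. Ogreid and P. Osland, arXiv:1603.01388.
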